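\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmrk}{Remark}[section]
\newenvironment{prf}{\noindent{\em Proof:}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\St}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Global Regularity and Finite-time Breakdown of the Solutions to the 2D Boussinesq Equations without Diffusivity in a Non-smooth Bounded Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how regular the boundary must be for the 2D Boussinesq equations with positive viscosity, zero diffusivity and the no-slip condition to be globally regular. Our first result covers Lipschitz domains with small Lipschitz constant, hence all $C^1$ domains. There the solution is unique for every bounded density, and Sobolev regularity of the density persists with a small loss that does not increase in time. The velocity need not be log-Lipschitz. Our second result identifies the critical opening angle for polygons as $\omega_*\approx257.45^\circ$, a root of $\tan\omega=\omega$. If no angle exceeds $\omega_*$, continuous densities stay continuous, and $H^1$ densities that are constant near the reentrant corners stay in $H^1$. For each larger angle there are arbitrarily small, smooth, compactly supported densities which, released from rest and without any force, become discontinuous and leave $H^1$ in finite time.

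\medskip
{\bf Keywords:} two dimensional Boussinesq equations, zero diffusivity, non-smooth domain, global regularity, finite-time singularity.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded Lipschitz domain. We study the Boussinesq system with unit viscosity and no diffusivity,
\begin{equation}\label{e:u}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=\theta e_2,\qquad \nabla\cdot u=0,
\end{equation}
\begin{equation}\label{e:t}
\partial_t\theta+u\cdot\nabla\theta=0,
\end{equation}
for $x\in\Om$ and $t>0$. Here $u$ is the velocity, $p$ the pressure, $\theta$ the density or temperature, and $e_2=(0,1)$. The boundary and initial conditions are
\begin{equation}\label{e:bc}
u|_{\partial\Om}=0,\qquad (u,\theta)|_{t=0}=(u_0,\theta_0).
\end{equation}

In the plane, global regularity is due to Chae \cite{Chae} and Hou and Li \cite{HL}. For smooth bounded domains it was obtained by Lai, Pan and Zhao \cite{LPZ} and by Hu, Kukavica and Ziane \cite{HKZ}. He \cite{He} proved uniqueness of weak solutions in $C^2$ domains. Ju \cite{Ju} proved global regularity in $V\times H^1$, a uniform bound for $\|Au\|_2$, and the estimate $\|\nabla\theta(t)\|_2\le Ce^{Ct^2}$. Better growth bounds and larger scales of spaces followed in \cite{KW,KMZ,AKZ,AJ}. Stress-free and Navier conditions are treated in \cite{DWZZ,BCN}.

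The regularity and uniqueness arguments in these works rely on the velocity being Lipschitz, or log-Lipschitz, up to the boundary. This property is very sensitive to the geometry. At a reentrant corner, however close to flat, a Stokes flow behaves like $r^\lambda$ with $\lambda<1$. Osgood's condition then fails, and the size of $u$ does not prevent a particle from reaching the wall in finite time. To our knowledge, it has not been known whether uniqueness or regularity of the density survives in such a domain, or in a general $C^1$ domain.

We show that both survive well beyond the point where the Lipschitz bound is lost, and we find the angle at which regularity fails.

Our first result, Theorem~\ref{t:flat}, concerns domains with small Lipschitz constant. It gives uniqueness for all bounded densities and the estimate
\[
|\nabla X_t(x)|\le Ce^{Ct}\operatorname{dist}(x,\partial\Om)^{-\eps}
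\]
for the flow map. In a $C^1$ domain $\eps>0$ is arbitrary, so $\theta_0\in W^{1,p}$ with $p>2$ implies $\|\theta(t)\|_{H^1}\le Ce^{Ct}$.

Our next two results concern polygons. Let $\omega_*\approx4.4934$ be the root of $\tan\omega=\omega$ in $(\pi,3\pi/2)$. Theorem~\ref{t:poly} gives global regularity when all angles are at most $\omega_*$. Theorem~\ref{t:blow} gives finite-time breakdown from smooth data for every larger angle. The threshold is therefore $\omega_*$, and not the angle $\pi$ at which the velocity ceases to be Lipschitz.

The reason is that the non-Lipschitz part of the velocity is one-dimensional. Near the boundary, every no-slip Stokes flow equals $c\nabla^\perp\Psi$ plus a Lipschitz remainder, where $\Psi>0$ depends only on the domain. Whatever $c(t)$ does, this part moves particles along the level curves of $\Psi$. So it cannot carry them to the wall, and it only shears them. Beyond $\omega_*$ a second singular flow appears, which runs into the corner.

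Several ideas are borrowed. For the Euler equations in singular domains, Lyapunov functions that keep particles off the boundary were used by Lacave and Zlato\v s \cite{LZ} and Han and Zlato\v s \cite{HZ}. Kiselev and Zlato\v s \cite{KZ} obtained a discontinuity from a particle that reaches a singular boundary point. Singularities of the inviscid Boussinesq system in a corner were found by Elgindi and Jeong \cite{EJ}. Our boundary Harnack estimate uses the compactness method of Avellaneda and Lin \cite{AL}, and compares solutions with a fixed positive one as De Silva and Savin do \cite{DS}. The bound on $u_t$ follows \cite{Ju}, and the maximal function argument for uniqueness is taken from \cite{CDL}.

We also state what is not proved. Nothing here improves the known results in smooth domains. The singularity is caused by the corner, and we construct it only in polygons with a vertical axis of symmetry. The admissible Lipschitz constant in Theorem~\ref{t:flat} is not explicit.

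Section~\ref{s:pre} contains the notation and the facts valid in all Lipschitz domains. Sections~\ref{s:flat}, \ref{s:poly} and \ref{s:blow} contain the statements and proofs of Theorems~\ref{t:flat}, \ref{t:poly} and \ref{t:blow}, respectively.

\section{Preliminaries}\label{s:pre}

\subsection{Notations and Some Basic Results}

We write $\|\cdot\|_q$ for the $L^q(\Om)$ norm, $d(x)=\operatorname{dist}(x,\partial\Om)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The notation $a\lesssim b$ means $a\le Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. Let $V$ be the space of divergence-free fields in $H^1_0(\Om)$, and $H$ its closure in $L^2$. Let $A$ be the Stokes operator, with $D(A)=\{v\in V:Av\in H\}$. For $f\in L^{3/2}$, we denote by $v=\St f\in V$ the solution of $-\Delta v+\nabla\pi=f$.

In every bounded planar Lipschitz domain, the $W^{1,3}$ estimate for the Stokes system \cite{MW} and Morrey's inequality give
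\begin{equation}\label{e:w13}
\|\nabla\St f\|_3\lesssim\|f\|_{3/2},\qquad |\St f(x)|\lesssim\|f\|_{3/2}\,d(x)^{1/3}.
\end{equation}
Interior regularity gives
\begin{equation}\label{e:int}
\|\St f\|_{C^1(K)}\le C_K\|f\|_3\qquad\text{for compact }K\subset\Om.
\end{equation}

\begin{defn}
Let $(u_0,\theta_0)\in D(A)\times L^\infty$. A {\em solution} is a pair $(u,\theta)$ taking these initial values, such that
\begin{enumerate}
\item $u\in C([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$, and \eqref{e:u} holds in $V'$;
\item $\theta$ is bounded and weak-$*$ continuous in time, and $\partial_t\theta+\nabla\cdot(u\theta)=0$ in the sense of distributions.
\end{enumerate}
\end{defn}

Solutions exist by the usual Galerkin and compactness argument, which needs no regularity of $\partial\Om$; see \cite{Lions,Temam}. If $\Om$ and the data are symmetric under $x_1\mapsto-x_1$, this argument produces a symmetric solution.

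Since $u\in L^2_{loc}H^1_0$, the transport equation remains valid after extension by zero to $\R^2$. By \cite{DL}, its bounded solutions are unique and renormalized. In particular $\|\theta(t)\|_\infty=\|\theta_0\|_\infty$, and so
\begin{equation}\label{e:h-1}
\|\theta(t)-\theta(s)\|_{H^{-1}}\le\|\theta_0\|_\infty\int_s^t\|u\|_2\,d\tau .
\end{equation}

\subsection{Uniform Estimates of the Velocity}

Given a solution, we always put
\[
f=\theta e_2-u_t-u\cdot\nabla u,\qquad\text{so that}\qquad u(t)=\St f(t).
\]

\begin{lemm}\label{l:vel}
Let $M=\|Au_0\|_2+\|\theta_0\|_\infty\le M_0$. Every solution satisfies
\begin{gather}
\|u_t\|_2+\|Au\|_2+\|\nabla u\|_3\le CM,\qquad \|u\cdot\nabla u\|_3\le CM^2,\label{e:v1}\\
|u|\le CMd^{1/3},\qquad \int_s^t\|f\|_3\,d\tau\le CM(1+t-s),\label{e:v2}
\end{gather}
where $C$ depends only on $\Om$ and $M_0$.
\end{lemm}

\begin{prf}
The energy identity and the equation give, for all $t\ge0$,
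\begin{equation}\label{e:en}
\|u(t)\|_2^2+\int_t^{t+3}\big(\|\nabla u\|_2^2+\|u_t\|_{V'}^2\big)\,d\tau\lesssim M^2 .
\end{equation}
For $0<h\le1$ let $w=h^{-1}(u(\cdot+h)-u)$. Test the equation for $w$ with $w$. Ladyzhenskaya's inequality and \eqref{e:h-1} yield
\begin{equation}\label{e:w}
\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le C\|\nabla u\|_2^2\|w\|_2^2+CM^2 .
\end{equation}
By \eqref{e:w13}, $\|u_0\cdot\nabla u_0\|_2\lesssim M$. The energy estimate for $z=u-u_0$ therefore reads $\frac d{dt}\|z\|_2^2\le C\|z\|_2^2+CM\|z\|_2$. Hence $\|w(0)\|_2\lesssim M$, and Gronwall's lemma controls $w$ on $[0,2]$.

On a later interval $[t_0,t_0+2]$, multiply \eqref{e:w} by $\sigma^2$, where $\sigma=t-t_0$. The extra term satisfies
\[
2\sigma\|w\|_2^2\le\tfrac12\sigma^2\|\nabla w\|_2^2+2\|w\|_{V'}^2 ,
\]
and the integral of the last term is bounded by \eqref{e:en}. Applying Gronwall's lemma and letting $h\to0$, we obtain
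\[
\|u_t(t)\|_2^2+\int_t^{t+1}\|\nabla u_t\|_2^2\,d\tau\lesssim M^2 .
\]

It follows that $\|\nabla u\|_2^2=(\theta e_2-u_t,u)\lesssim M^2$, and then $\|f\|_{3/2}\lesssim M$. Now \eqref{e:w13} bounds $\|\nabla u\|_3$ and $|u|$, hence also $\|u\cdot\nabla u\|_3$ and $\|Au\|_2$. The last estimate follows from $\|u_t\|_3\lesssim\|\nabla u_t\|_2$.
\end{prf}

By \eqref{e:int} and \eqref{e:v2}, a unique trajectory $X_{s,t}(x)$ of $u$ starts from $x\in\Om$ at time $s$, and it continues as long as it stays in $\Om$. Let $O$ be a relatively compact open subset of $\Om$ whose trajectories stay in a compact subset of $\Om$ on $[0,t]$. Testing \eqref{e:t} with transported test functions gives
\begin{equation}\label{e:rep}
\theta(t,X_{0,t}(x))=\theta_0(x)\qquad\text{for a.e. }x\in O.
\end{equation}

\subsection{Criteria for Uniqueness and for Regularity of the Flow}

\begin{lemm}\label{l:uniq}
Let $(u,\theta)$ and $(\tilde u,\tilde\theta)$ be solutions with the same data, and let $v=u-\tilde u$. They coincide on $[0,T]$ if, on that interval,
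\begin{equation}\label{e:crit}
\Big|\int_\Om(\theta-\tilde\theta)v_2\,dx\Big|\lesssim\|\nabla v(t)\|_2\int_0^t\|\nabla v\|_2\,d\tau .
\end{equation}
Condition \eqref{e:crit} holds if $\theta\in L^\infty(0,T;H^1)$.
\end{lemm}

\begin{prf}
Put $y=\|v\|_2^2+\int_0^t\|\nabla v\|_2^2$. The energy estimate for $v$, \eqref{e:v1} and \eqref{e:crit} give $y'\le C_Ty$. So $v=0$, and then $\theta=\tilde\theta$.

For the last claim, $\theta-\tilde\theta$ is transported by $\tilde u$ with source $-v\cdot\nabla\theta$. Thus $\|\theta-\tilde\theta\|_{3/2}\le\int_0^t\|v\|_6\|\nabla\theta\|_2$, and \eqref{e:crit} follows from Sobolev's inequality.
\end{prf}

\begin{defn}
A {\em barrier} at $z\in\partial\Om$ is a function $\Psi\in C^1(N\cap\Om)$, where $N$ is a neighborhood of $z$, such that
\[
d^3\lesssim\Psi\lesssim d,\qquad |\St f\cdot\nabla\Psi|\lesssim\|f\|_3\,\Psi\quad\text{for all }f\in L^3.
\]
\end{defn}

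\begin{lemm}\label{l:bar}
Suppose that there is a barrier at every boundary point. Then, for every solution, $X_{s,t}$ is a measure preserving $C^1$ diffeomorphism of $\Om$, and
\begin{equation}\label{e:dist}
d(X_{s,t}(x))\gtrsim e^{-C|t-s|}d(x)^3\qquad(s,t\ge0).
\end{equation}
Extended by the identity on $\partial\Om$, it is a homeomorphism of $\overline\Om$ that is jointly continuous in $(s,t,x)$. Moreover $\theta(t)=\theta_0\circ X_{t,0}$.
\end{lemm}

\begin{prf}
Cover $\partial\Om$ by finitely many neighborhoods $N_i$ with barriers $\Psi_i$. Complete the cover of $\overline\Om$ by a set $N_0\Subset\Om$, and put $\Psi_0=1$. Let $\{\chi_i\}$ be a subordinate partition of unity, and let $\Phi=-\sum_i\chi_i\log\Psi_i$. Then
\[
\log(1/d)-C\le\Phi\le3\log(1/d)+C .
\]
By \eqref{e:v2},
\[
|u\cdot\nabla\Phi|\lesssim\|f\|_3+d^{1/3}(1+|\log d|)\lesssim\|f\|_3+1 .
\]
Integrating along a trajectory gives \eqref{e:dist}, so no trajectory reaches $\partial\Om$.

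Applied to the inverse map, \eqref{e:dist} gives $d(X_{s,t}(x))\lesssim e^{C|t-s|}d(x)^{1/3}$. With \eqref{e:v2} we get $|X_{s,t}(x)-x|\le C_Td(x)^{1/9}$ for $s,t\le T$. This proves continuity at the boundary. The formula for $\theta$ is \eqref{e:rep}.
\end{prf}

\section{Global Regularity in Flat Lipschitz Domains}\label{s:flat}

We call $\Om$ {\em $\delta$-flat} if near each boundary point, after a rigid motion, it is the region above the graph of a function with Lipschitz constant at most $\delta$. A $C^1$ domain is $\delta$-flat for every $\delta>0$.

\begin{thrm}\label{t:flat}
For every $\eps\in(0,1]$ there is $\delta>0$ with the following property. Suppose that $\Om$ is $\delta$-flat and $(u_0,\theta_0)\in D(A)\times L^\infty$. Then \eqref{e:u}--\eqref{e:bc} has exactly one solution. It satisfies $u\in L^\infty(0,\infty;D(A))$, the conclusions of Lemma~\ref{l:bar} hold, and
\begin{equation}\label{e:grad}
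|\nabla X_{s,t}(x)|\le Ce^{C|t-s|}d(x)^{-\eps}.
\end{equation}
If $\theta_0\in W^{1,p}$, $q\ge1$ and $\frac1q-\frac1p>\eps$, then
\begin{equation}\label{e:sob}
\|\nabla\theta(t)\|_q\le Ce^{Ct}\|\nabla\theta_0\|_p\qquad\text{for all }t\ge0 .
\end{equation}
In a $C^1$ domain, \eqref{e:sob} therefore holds for all $1\le q<p\le\infty$.
\end{thrm}

\subsection{A Boundary Harnack Estimate for the Stokes System}

\begin{prop}\label{p:harn}
For every $\kappa\in(0,1/6]$ there is $\delta>0$ such that each boundary point of a $\delta$-flat domain has a neighborhood $N$ and a function $\Psi\in C^\infty(N\cap\Om)$ with these properties.
\begin{enumerate}
\item On $N\cap\Om$,
\begin{equation}\label{e:psi}
d^{2+\kappa}\lesssim\Psi\lesssim d^{2-\kappa},\qquad|\nabla\Psi|\approx\Psi/d,\qquad|\nabla^2\Psi|\lesssim\Psi/d^2 .
\end{equation}
\item For every $f\in L^3$ and $x\in N\cap\Om$, there is a number $c$ such that $w=\St f-c\nabla^\perp\Psi$ satisfies
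\begin{equation}\label{e:rem}
|c|+d(x)^{-4/3}|w(x)|+d(x)^{-1/3}|\nabla w(x)|\lesssim\|f\|_3 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{prf}
Choose coordinates in which $\Om\cap B_{4R}=\{x_2>h(x_1)\}\cap B_{4R}$, with $h(0)=0$ and $|h'|\le\delta\le1/2$. Let $z$ be a point of the graph with $B_r(z)\subset B_{4R}$.

We say that $\psi$ is {\em clamped in $B_r(z)$ with force $f$} if $\psi\in H^2(B_r(z))$, $\psi=0$ outside $\Om$, and $-\Delta^2\psi=\operatorname{curl}f$ in $\Om\cap B_r(z)$. The stream function of $\St f$, extended by zero below the graph, is an example. Put
\[
[\psi]_r=r^{-3}\|\psi\|_{L^2(B_r(z))},\qquad q(x)=(x_2-z_2)_+^2 .
\]

{\bf Step 1}. {\em There is an absolute constant $C_0\ge1$ with the following property. Let $\rho\in(0,1/4)$ and $\eta>0$, and let $\delta$ be small enough in terms of $\rho$ and $\eta$. For every clamped $\psi$ and every $b\in\R$, there is $b'$ with}
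\begin{equation}\label{e:step}
|b'-b|\le C_0E,\qquad[\psi-b'q]_{\rho r}\le C_0\rho E,
\end{equation}
{\em where $E=[\psi-bq]_r+\eta|b|+\delta^{-1}r^{1/3}\|f\|_3$.}

By scaling, we may take $z=0$, $r=1$ and $E=1$. Suppose that the claim fails for a sequence $(\delta_n,\psi_n,b_n,f_n)$ with $\delta_n\to0$. Then $|b_n|\le1/\eta$ and $\|f_n\|_3\le\delta_n$. By Caccioppoli's inequality, $\psi_n$ is bounded in $H^2(B_{3/4})$. Along a subsequence, $b_n\to b$ and $\psi_n\to\psi$ in $L^2(B_{3/4})$.

The function $\phi=\psi-bq$ lies in $H^2(B_{3/4})$, vanishes for $x_2<0$, and is biharmonic for $x_2>0$. Its $L^2$ norm is at most $1$. By regularity at a flat boundary, its $C^3$ norm on the upper half of $B_{1/2}$ is bounded by an absolute constant. Since $\phi$ and $\nabla\phi$ vanish on $\{x_2=0\}$, Taylor's formula gives $\phi=b''q+O(|x|^3)$ with $|b''|\le C$. Hence $[\phi-b''q]_\rho\le C\rho$. If $C_0>C$, then $b'=b_n+b''$ satisfies \eqref{e:step} for large $n$, a contradiction.

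We now fix $\rho$ so that $4C_0\rho\le\rho^{1/3}$ and $4C_0\rho\le1$. The number $\eta\le\rho$ will be small in terms of $\rho$ and $\kappa$, and $\delta$ is chosen last. Put $r_j=\rho^jR$.

{\bf Step 2}. {\em Construction of $\Psi$.} By scaling, take $R=1$ for the construction. Let $G=\Om\cap B_4$ and $\tilde q=(x_2-4\delta)_+^2$, which vanishes in $B_4\setminus\Om$. Let $\varphi\in H^2_0(G)$ solve
\[
\int_G\Delta\varphi\,\Delta\zeta=\int_G\Delta\tilde q\,\Delta\zeta=\int_G(\Delta\tilde q-2)\Delta\zeta\qquad\text{for all }\zeta\in H_0^2(G).
\]
The function $\Delta\tilde q-2$ is bounded and vanishes in $G$ off a set of measure $O(\delta)$. So $\|\varphi\|_{H^2}\le C\delta^{1/2}$.

The function $\Psi=\tilde q-\varphi$ is clamped with zero force. For each $z\in B_R$ on the graph, it satisfies $[\Psi-q]_R\le C\delta^{1/2}\le\eta$. Fix such a $z$. We claim that there are numbers $a_j>0$, with $a_0=1$, such that
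\begin{equation}\label{e:aj}
[\Psi-a_jq]_{r_j}\le\eta a_j,\qquad|a_{j+1}-a_j|\le2C_0\eta a_j .
\end{equation}
Indeed, apply \eqref{e:step} with $b=a_j$, for which $E\le2\eta a_j$, and put $a_{j+1}=b'$. Then $a_{j+1}\ge a_j/2$ and $[\Psi-a_{j+1}q]_{r_{j+1}}\le2C_0\rho\eta a_j\le\eta a_{j+1}$. For small $\eta$, \eqref{e:aj} implies
\begin{equation}\label{e:apow}
\rho^{\kappa j}\le a_j\le\rho^{-\kappa j}.
\end{equation}

{\bf Step 3}. {\em Comparison with $\Psi$.} Let $\psi$ be the stream function of $\St f$, and put $\Lambda=[\psi]_R+\delta^{-1}R^{1/3}\|f\|_3$. Then $\Lambda\lesssim\|f\|_3$. We construct numbers $c_j$, with $c_0=0$, such that
\begin{equation}\label{e:cj}
[\psi-c_j\Psi]_{r_j}\le\Lambda\rho^{j/3}.
\end{equation}
Apply \eqref{e:step} to $\psi-c_j\Psi$ with $b=0$, for which $E\le2\Lambda\rho^{j/3}$. Put $c_{j+1}=c_j+b'/a_{j+1}$. Then
\[
\psi-c_{j+1}\Psi=(\psi-c_j\Psi-b'q)-b'(\Psi/a_{j+1}-q).
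\]
By \eqref{e:aj},
\[
[\psi-c_{j+1}\Psi]_{r_{j+1}}\le2C_0(\rho+\eta)\Lambda\rho^{j/3}\le\Lambda\rho^{(j+1)/3}.
\]
By \eqref{e:apow}, $|c_{j+1}-c_j|\lesssim\Lambda\rho^{(1/3-\kappa)j}$. Hence $\sup_j|c_j|\lesssim\Lambda$.

{\bf Step 4}. {\em Pointwise bounds.} Let $N=B_{R/8}$ and $x\in N\cap\Om$. Take $z=(x_1,h(x_1))$ and $l=x_2-z_2\approx d(x)$. Choose $j$ with $\rho r_j<4l\le r_j$. The disc $B_{l/2}(x)$ lies in $\Om\cap B_{r_j}(z)$, above the height $z_2$. Interior estimates and \eqref{e:aj} give
\[
|\nabla^k(\Psi-a_jq)(x)|\le C\rho^{-3}\eta\,a_jl^{2-k},\qquad k=0,1,2 .
\]
For small $\eta$, we obtain $\Psi\approx a_jl^2$, $|\nabla\Psi|\approx a_jl$ and $|\nabla^2\Psi|\lesssim a_j$. With \eqref{e:apow}, this is \eqref{e:psi}.

The interior $W^{3,3}$ estimate on the same disc, the embedding $W^{3,3}\subset C^2$, and \eqref{e:cj} give $|\nabla^k(\psi-c_j\Psi)(x)|\lesssim\Lambda l^{7/3-k}$ for $k=1,2$. This is \eqref{e:rem} with $c=c_j$.
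\end{prf}

\subsection{Proof of Theorem \ref{t:flat}}

\begin{prf}
Apply Proposition~\ref{p:harn} with $\kappa=\min\{\eps/2,1/6\}$. Since
\[
|\St f\cdot\nabla\Psi|=|w\cdot\nabla\Psi|\lesssim\|f\|_3\,d^{1/3}\Psi,
\]
each $\Psi$ is a barrier. So Lemmas~\ref{l:vel} and \ref{l:bar} apply to every solution.

{\bf Step 1}. {\em A metric that the flow distorts at a bounded rate.} For a vector field $v$, let
\[
\D_v=v\cdot\nabla_x+\big((\xi\cdot\nabla)v\big)\cdot\nabla_\xi .
\]
This operator differentiates a function of $(x,\xi)$ along the flow of $v$ and its linearization. At a given $x$, it depends linearly on $v(x)$ and $\nabla v(x)$. In $N\cap\Om$, put $b=\nabla^\perp\Psi$ and $m=|\nabla\Psi|$, and define
\[
\alpha=\frac{\xi\cdot b}{m^2},\qquad\beta=\xi\cdot\nabla\Psi,\qquad g(x,\xi)=\Psi\alpha^2+\frac{\beta^2}{\Psi}.
\]
Then $\xi=\alpha b+\beta m^{-2}\nabla\Psi$. The quadratic form $g$ has eigenvalues $\Psi/m^2$ and $m^2/\Psi\approx\Psi/d^2$. By \eqref{e:psi},
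\begin{equation}\label{e:g}
d^\kappa|\xi|^2\lesssim g\lesssim d^{-\kappa}|\xi|^2,\qquad d\,|\nabla_xg|+|\xi||\nabla_\xi g|\lesssim d^{-\kappa}|\xi|^2 .
\end{equation}

Since $b\cdot\nabla\Psi=0$, we have $\D_b\Psi=\D_b\beta=0$. The function $\D_b\alpha$ is linear in $\xi$ and bounded by $C|\nabla^2\Psi||\xi|/m$. It vanishes at $\xi=b(x)$, because $b$ solves its own linearized equation and $\alpha(x,b(x))\equiv1$. Therefore
\[
|\D_b\alpha|\lesssim|\beta|\,\frac{|\nabla^2\Psi|}{m^2}\lesssim\frac{|\beta|}{\Psi},\qquad|\D_bg|=2\Psi|\alpha||\D_b\alpha|\lesssim|\alpha||\beta|\le g .
\]

At a point $x$, write $u=cb+w$ as in \eqref{e:rem}. By \eqref{e:g},
\[
|\D_wg|\lesssim\|f\|_3\,d^{1/3-\kappa}|\xi|^2\lesssim\|f\|_3\,d^{1/3-2\kappa}g .
\]
Since $\kappa\le1/6$, we conclude that
\begin{equation}\label{e:Dg}
|\D_ug|\lesssim\|f\|_3\,g .
\end{equation}

{\bf Step 2}. {\em Proof of \eqref{e:grad} and \eqref{e:sob}.} Use the partition of unity from the proof of Lemma~\ref{l:bar}. Let $g_i$ be the form just constructed on $N_i$, and let $g_0=|\xi|^2$. The form $g_0$ satisfies \eqref{e:Dg} on $N_0$ by \eqref{e:int}. For $\xi\ne0$, put $L=\sum_i\chi_i\log g_i$. Then
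\[
\big|L-\log|\xi|^2\big|\le\kappa\log(1/d)+C .
\]
Since $\sum_i\nabla\chi_i=0$,
\[
\D_uL=\sum_i\chi_i\frac{\D_ug_i}{g_i}+\sum_i(u\cdot\nabla\chi_i)\log\frac{g_i}{|\xi|^2}.
\]
By \eqref{e:Dg}, \eqref{e:g} and \eqref{e:v2}, this gives $|\D_uL|\lesssim\|f\|_3+1$. Integrate along $(X_{s,t}(x),\nabla X_{s,t}(x)\xi)$ and use \eqref{e:dist}:
\[
|\nabla X_{s,t}(x)|^2\lesssim e^{C|t-s|}d(x)^{-\kappa}d(X_{s,t}(x))^{-\kappa}\lesssim e^{C|t-s|}d(x)^{-4\kappa}.
\]
This proves \eqref{e:grad}.

A $2\times2$ matrix of determinant one has the same norm as its inverse. The chain rule and a change of variables thus give $\|\nabla\theta(t)\|_q\lesssim e^{Ct}\|d^{-\eps}\nabla\theta_0\|_q$. Since $d^{-\eps}\in L^r$ whenever $r\eps<1$, H\"older's inequality yields \eqref{e:sob}.

{\bf Step 3}. {\em Uniqueness.} Let $(\tilde u,\tilde\theta)$ be a second solution, with flow $\tilde X$, and let $v=u-\tilde u$. Differentiating $s\mapsto X_{s,t}(\tilde X_{0,s}(x))$ gives
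\[
X_{0,t}(x)-\tilde X_{0,t}(x)=\int_0^t(\nabla X_{s,t}\,v(s))\big(\tilde X_{0,s}(x)\big)\,ds .
\]
The flows preserve measure. By \eqref{e:grad} and Hardy's inequality, for $t\le T$,
\begin{equation}\label{e:XX}
\|X_{0,t}-\tilde X_{0,t}\|_2\le C_T\int_0^t\|d^{-\eps}v\|_2\,ds\le C_T\int_0^t\|\nabla v\|_2\,ds .
\end{equation}

Extend $v$ by zero, and let $\mathcal M$ be the maximal function of $|\nabla v|$. Then $\|\mathcal M\|_{L^2(\R^2)}\lesssim\|\nabla v\|_2$, and $|v(x)-v(y)|\lesssim|x-y|(\mathcal M(x)+\mathcal M(y))$ off a null set. Hence
\[
\Big|\int_\Om(\theta-\tilde\theta)v_2\Big|=\Big|\int_\Om\theta_0\,\big(v_2\circ X_{0,t}-v_2\circ\tilde X_{0,t}\big)\Big|\lesssim\|\nabla v\|_2\|X_{0,t}-\tilde X_{0,t}\|_2 .
\]
With \eqref{e:XX}, this is \eqref{e:crit}. Lemma~\ref{l:uniq} finishes the proof.
\end{prf}

\begin{rmrk}
A $\delta$-flat domain may have reentrant corners, so the theorem covers velocities that are only H\"older continuous. The estimate \eqref{e:grad} also applies to the Navier--Stokes equations, by taking $\theta_0=0$.
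\end{rmrk}

\section{Global Regularity in Polygons up to the Critical Angle}\label{s:poly}

From now on $\Om$ is a simply connected polygon, with interior angles in $(0,2\pi)\setminus\{\pi\}$. A vertex is {\em reentrant} if its angle exceeds $\pi$.

\begin{thrm}\label{t:poly}
Suppose that all angles of $\Om$ are at most $\omega_*$, and let $(u_0,\theta_0)\in D(A)\times L^\infty$. Then the conclusions of Lemma~\ref{l:bar} hold for every solution. In particular:
\begin{enumerate}
\item If $\theta_0\in C(\overline\Om)$, then $\theta\in C([0,\infty)\times\overline\Om)$.
\item If $\theta_0\in W^{1,q}$ with $2\le q\le\infty$, and $\theta_0$ is constant near each reentrant vertex, then the solution is unique and $(u,\theta)\in L^\infty(0,T;D(A)\times W^{1,q})$ for every $T>0$.
\end{enumerate}
\end{thrm}

We first recall the classical description of Stokes flows in a polygon; see \cite[Chapter 7]{Gri}, \cite{KMR} and \cite{Dauge}. At a vertex of angle $\omega=2a$, use polar coordinates $(r,\varphi)$ with $|\varphi|<a$. The exponents $\lambda$ of the clamped biharmonic functions $r^{1+\lambda}F(\varphi)$ solve $\sin\lambda\omega=\mp\lambda\sin\omega$, with the upper sign for even $F$. The exponents in the strip $0<\operatorname{Re}\lambda\le1$ are real and simple, and they are as follows.
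\begin{itemize}
\item If $\omega<\pi$, there are none.
\item If $\omega>\pi$, there is an exponent $\lambda_1\in(1/2,\pi/\omega)$, with
\[
S_1=r^{1+\lambda_1}F_1,\qquad F_1=\frac{\cos(1-\lambda_1)\varphi}{\cos(1-\lambda_1)a}-\frac{\cos(1+\lambda_1)\varphi}{\cos(1+\lambda_1)a}.
\]
\item If $\omega=\omega_*$, there is also the exponent $1$, with the function $r^2(\sin2\varphi-2\varphi\cos\omega)$. Its second derivatives are bounded.
\item If $\omega>\omega_*$, there is also an exponent $\lambda_2\in(\pi/\omega,1)$, with
\[
S_2=r^{1+\lambda_2}F_2,\qquad F_2=\frac{\sin(1-\lambda_2)\varphi}{\sin(1-\lambda_2)a}-\frac{\sin(1+\lambda_2)\varphi}{\sin(1+\lambda_2)a}.
\]
\end{itemize}
For $p>2$ close to $2$, the stream function of $\St f$ is a combination of these functions, cut off near their vertices, and a remainder in $W^{3,p}$. The coefficients and the remainder are bounded by $C\|f\|_p$. Consequently
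\begin{equation}\label{e:dec}
\St f=\sum c_{k,j}(f)\,\nabla^\perp(\chi_kS_{k,j})+w,\qquad\sum|c_{k,j}(f)|+\|\nabla w\|_\infty\lesssim\|f\|_3 .
\end{equation}
The sum runs over the vertices $k$ and their exponents $\lambda_{k,j}<1$. Each $c_{k,j}$ is linear, each $\chi_k$ is a radial cutoff equal to $1$ near its vertex, and $w=0$ on $\partial\Om$.

\medskip
\noindent{\em Proof of Theorem \ref{t:poly}:}

{\bf Step 1}. {\em $S_1$ is positive.} Write $\lambda=\lambda_1$ and $K(\varphi)=\cos(1-\lambda)\varphi$. We have $(1-\lambda)a<\pi/2$ and $\pi/2<(1+\lambda)a<3\pi/2$. So $K>0$ on $[0,a]$, and
\[
F_1''+(1-\lambda)^2F_1=4\lambda\,\frac{\cos(1+\lambda)\varphi}{\cos(1+\lambda)a}
\]
changes sign exactly once in $(0,a)$, from negative to positive.

The Wronskian $W=F_1'K-F_1K'$ vanishes at $0$ and at $a$, and $W'=(F_1''+(1-\lambda)^2F_1)K$. Hence $W<0$ in $(0,a)$. Thus $F_1/K$ decreases to $0$, and $F_1>0$ on $(-a,a)$.

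Since $F_1''(\pm a)=4\lambda$, we get $F_1\approx(a-|\varphi|)^2$. Near the vertex $d\approx r(a-|\varphi|)$, and therefore
\begin{equation}\label{e:S1}
S_1\approx r^{\lambda-1}d^2,\qquad d^2\lesssim S_1\lesssim d^{1+\lambda},\qquad|\nabla S_1|\lesssim S_1/d .
\end{equation}

{\bf Step 2}. {\em Barriers.} Near a reentrant vertex of angle at most $\omega_*$, \eqref{e:dec} reads $\St f=c\nabla^\perp S_1+w$, with $|w|\lesssim\|f\|_3\,d$. By \eqref{e:S1},
\[
|\St f\cdot\nabla S_1|=|w\cdot\nabla S_1|\lesssim\|f\|_3\,S_1 .
\]
So $S_1$ is a barrier. Near any other boundary point, $|\St f|\lesssim\|f\|_3\,d$, and a regularized distance function is a barrier. Lemma~\ref{l:bar} now applies, and it gives the first assertion.

{\bf Step 3}. {\em Sobolev regularity.} Let $Z\subset\overline\Om$ be the support of $\nabla\theta_0$. It contains no reentrant vertex. Each $X_{0,t}$ is a homeomorphism of $\overline\Om$ that fixes the vertices. By joint continuity, the compact set $\bigcup_{t\le T}X_{0,t}(Z)$ has positive distance from the reentrant vertices.

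On this set, \eqref{e:dec} gives $|\nabla u|\le C_T\|f\|_3$. By \eqref{e:v2} and Gronwall's lemma, $\nabla X_{0,t}$ is bounded on $Z\cap\Om$ for $t\le T$. Hence $\theta\in L^\infty(0,T;W^{1,q})$. Lemmas~\ref{l:vel} and \ref{l:uniq} give the bound for $u$ and uniqueness.
\hfill$\Box$

\section{Finite-time Breakdown beyond the Critical Angle}\label{s:blow}

The last theorem shows that the angle in Theorem~\ref{t:poly} cannot be increased.

\begin{thrm}\label{t:blow}
Let $\Om$ be symmetric about the line $x_1=0$, with a vertex of angle $\omega>\omega_*$ at the origin. There is $T>0$ such that, for every $k$, there exist $\theta_0\in C_c^\infty(\Om)$, even in $x_1$ and arbitrarily small in $C^k$, with the following properties for the data $(0,\theta_0)$.
\begin{enumerate}
\item On some initial time interval the solution is unique, and $\theta$ is $C^1$ in $x$ and compactly supported in $\Om$.
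\item For every symmetric solution there is $T_*\le T$ such that $\theta(T_*)$ is discontinuous at the vertex and $\theta(T_*)\notin H^1(\Om)$.
\item No solution satisfies $\theta\in L^\infty(0,T;H^1)$.
\end{enumerate}
\end{thrm}

\begin{prf}
Write $\lambda=\lambda_2$ for the second exponent at the origin. The bisector $\varphi=0$ lies on the axis of symmetry. Since $0<(1-\lambda)a<\pi/2$ and $\pi<(1+\lambda)a<2\pi$, we have $F_2'(0)>0$. Also $F_1'(0)=0$.

Let $c_2(f)$ be the coefficient of $S_2$ at the origin, and put $\ell(f)=F_2'(0)c_2(f)$. This is a bounded linear functional on $L^3$. By \eqref{e:dec}, the radial component of $\St f$ on the bisector is, for $0<r\le r_0$,
\begin{equation}\label{e:rad}
-\ell(f)\,r^\lambda+w_r(r),\qquad w_r(0)=0,\quad|w_r'|\lesssim\|f\|_3 .
\end{equation}

{\bf Step 1}. {\em A density that drives fluid into the corner.} Let $\chi$ be the cutoff at the origin. The function $\Delta^2(\chi S_2)$, extended by zero outside $\Om$, is bounded and odd in $x_1$. Its primitive
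\[
\vartheta(x)=-\int_0^{x_1}\Delta^2(\chi S_2)(s,x_2)\,ds
\]
is bounded and even in $x_1$. The stream function of $\St(\vartheta e_2)$ is the solution in $H^2_0(\Om)$ of $-\Delta^2\psi=\partial_1\vartheta$, so it equals $\chi S_2$. Thus $\ell(\vartheta e_2)>0$. Approximating $\vartheta$ in $L^3$ and normalizing, we obtain an even $\theta_a\in C_c^\infty(\Om)$ with
\[
\|\theta_a\|_\infty\le1,\qquad\mu:=\ell(\theta_ae_2)>0 .
\]

On the bisector we use the coordinate $\xi=r^{1-\lambda}/(1-\lambda)$. For small $\eps>0$, let $\theta_b\in C_c^\infty(\Om)$ be even, with $0\le\theta_b\le1$. We take it equal to $1$ near the segment $\{\eps\le\xi\le2\eps\}$, and with support disjoint from that of $\theta_a$. Put
\[
\theta_0=\eps\theta_a+m\theta_b,\qquad0<m\le\eps^2 .
\]
Taking $\eps$ small, and then $m$ small, makes $\theta_0$ as small as we wish in $C^k$. Since $u$ is bounded, the trajectories from the support of $\theta_0$ stay in a compact subset of $\Om$ for a short time. The first assertion follows from \eqref{e:rep} and Lemma~\ref{l:uniq}.

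{\bf Step 2}. {\em The inflow persists.} Consider a symmetric solution. Lemma~\ref{l:vel} applies with $M\le2\eps$ and $M_0=2$. By the definition of $f$,
\[
\int_0^T\ell(f)\,dt=\int_0^T\ell(\theta e_2)\,dt-\ell(u(T))-\int_0^T\ell(u\cdot\nabla u)\,dt .
\]
By \eqref{e:v1}, $|\ell(u(T))|\le C_1\eps$ with $C_1$ independent of $T$ and $\eps$, and the last integral is $O(T\eps^2)$. Fix $T$ so that $T\mu\ge C_1+4$.

The functions $(\theta(t)-\theta_0)/\eps$ are bounded in $L^\infty$. By \eqref{e:h-1}, they are $O(\eps)$ in $H^{-1}$ for $t\le T$. The functional $\ell$ is represented by an integrable function, which we may approximate in $L^1$ by test functions. Hence $\ell(\theta(t)e_2)=\eps\mu+o(\eps)$, uniformly on $[0,T]$. For small $\eps$,
\begin{equation}\label{e:in}
\int_0^T\ell(f)\,dt\ge3\eps,\qquad\int_0^T\|f\|_3\,dt\le C_T\eps .
\end{equation}

{\bf Step 3}. {\em A particle reaches the vertex.} By symmetry $u_1=0$ on the axis, so trajectories stay on it. By \eqref{e:rad}, they solve
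\begin{equation}\label{e:xi}
\dot\xi=-\ell(f(t))+\gamma(t,\xi),\qquad\gamma=r^{-\lambda}w_r .
\end{equation}
Here $\gamma(t,0)=0$ and
\[
|\partial_\xi\gamma|=|w_r'-\lambda w_r/r|\lesssim\|f\|_3 .
\]
Extend $\gamma$ by zero to $\xi<0$. Then \eqref{e:xi} is Lipschitz in $\xi$, with a Lipschitz constant that is integrable in time.

By \eqref{e:in}, the solutions with $\xi(0)\in[\eps,2\eps]$ satisfy $|\xi|\le C_T\eps$ on $[0,T]$. In particular they do not leave the range $r\le r_0$ of \eqref{e:rad}. They also satisfy
\[
\xi(T)\le2\eps-3\eps+C_T\eps^2<0 .
\]
Let $T_*<T$ be the first time at which the solution with $\xi(0)=\eps$ vanishes. The solutions with $\xi(0)\in(\eps,2\eps]$ lie strictly above it, so they are trajectories in $\Om$ on $[0,T_*]$. At time $T_*$ they fill a segment $0<r\le r_1$ of the bisector. By \eqref{e:rep},
\begin{equation}\label{e:axis}
\theta(T_*)=m\quad\text{in a neighborhood of }\{\varphi=0,\ 0<r\le r_1\}.
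\end{equation}

{\bf Step 4}. {\em Loss of regularity.} Let $z$ be a boundary point that is not a vertex. By \eqref{e:dec}, $|u(t,x)|\le C_z\|f(t)\|_3\,d(x)$ near $z$. So the backward trajectories from points close to $z$ stay in $\Om$, close to $z$, on $[0,T_*]$. Since $\theta_0$ has compact support, $\theta(T_*)$ vanishes near $z$.

Together with \eqref{e:axis}, this shows that $\theta(T_*)$ is discontinuous at the origin. If $\theta(T_*)$ belonged to $H^1$, then for almost every small $r$ we would have $\int_0^a|\partial_\varphi\theta(T_*)|^2\,d\varphi\ge m^2/a$. This would give
\[
\|\nabla\theta(T_*)\|_2^2\ge\frac{m^2}a\int_{0}^{r_1}\frac{dr}r=\infty ,
\]
a contradiction. The second assertion is proved.

Finally, suppose that some solution has $\theta\in L^\infty(0,T;H^1)$. By Lemma~\ref{l:uniq}, it coincides on $[0,T]$ with a symmetric solution. By weak continuity in time, $\theta(T_*)\in H^1$. This contradicts the second assertion.
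\end{prf}

\begin{rmrk}
The data in Theorem~\ref{t:blow} satisfy the hypotheses of both parts of Theorem~\ref{t:poly}, and the bounds of Lemma~\ref{l:vel} remain valid through $T_*$. Only the density breaks down. Symmetry is used to remove the component of $u$ along $\nabla^\perp S_1$, which would otherwise sweep particles around the vertex. We do not know a proof of breakdown in every polygon with an angle larger than $\omega_*$.
\end{rmrk}

\end{document}
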